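\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}

\title{\Large Real Schubert calculus on flag varieties in a stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vakil proved that every Schubert problem on a Grassmannian has an instance whose solutions are all real. We extend this to partial flag varieties with any number of steps, for all Schubert problems satisfying an explicit inequality between two numbers, their gap and their width. We identify such a problem with a problem on a quiver flag variety, and solve the latter over $\R$ by degenerating a diagonal. For fixed $n\geq 3$ and large $N$, it follows that a positive proportion of the Schubert problems with a given number $s\geq 3$ of conditions on flags of dimensions $1,\ldots,n$ in $\C^N$ have many solutions, all of which can be real. We do not settle the question for arbitrary Schubert problems on flag varieties.
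\end{abstract}

\tableofcontents

\section{Introduction}

A problem of enumerative geometry is \emph{fully real} if, for some general real choice of its data, all its solutions are real. Fulton asked how many solutions of such problems can be real, and Fulton and Pragacz raised the question for flag varieties; see \cite{So00} for the history. Vakil \cite{Va06} proved that all Schubert problems on Grassmannians are fully real, and Mukhin, Tarasov and Varchenko \cite{MTV09} showed that osculating flags may be used as data.

Less is known for other flag varieties of type $A$. Sottile treated conditions of codimension one \cite{So00}, and problems with five conditions of which three are special \cite{So97}. Vakil treated flags in $\C^N$ for $N\leq 5$ \cite{Va06}. Degeneration methods are available for two-step flags \cite{Co09}, and Levi-movable problems factor into problems on Grassmannians \cite{Ri09}. Osculating flags can fail to give real solutions, and the monotone conjecture of \cite{RSSS06} proposes a substitute for suitably ordered conditions. Positive formulas for all Schubert structure constants appeared very recently \cite{A26,B26}. As far as we know, they do not decide whether the solutions can be real.

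We obtain a partial answer. It holds for any number of steps and any number of conditions, and no condition has to be special or pulled back from a Grassmannian.

Fix positive integers $k=(k_1,\ldots,k_n)$. Let $\Fl(k;N)$ be the variety of flags $0=X_0\subset X_1\subset\cdots\subset X_n\subseteq\C^N$ with $\dim X_i/X_{i-1}=k_i$. For a complete flag $F:\C^N=F^0\supset F^1\supset\cdots\supset F^N=0$ and a subspace $X$, put
\[
\pos_F(X)=\{p\mid X\cap F^p\neq X\cap F^{p+1}\}.
\]
A \emph{Schubert condition} is a sequence $P=(P_1,\ldots,P_n)$ of disjoint subsets of $\{0,\ldots,N-1\}$ with $|P_i|=k_i$. Its Schubert cell is
\[
\Omega_P(F)=\{X_\bullet\mid \pos_F(X_i)=P_1\cup\cdots\cup P_i\text{ for all }i\}.
\]
A \emph{Schubert problem} is a list $P^1,\ldots,P^s$ of conditions whose codimensions add up to $\dim\Fl(k;N)$. Its solutions are the points of $\bigcap_r\Omega_{P^r}(F_r)$. We assume $s\geq 3$, since otherwise there is at most one solution. Define the \emph{gap} and the \emph{width} of the problem by
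\begin{align*}
g&=\min\{|p-q| : p\in P_i^r,\ q\in P_j^r,\ i\neq j,\ 1\leq r\leq s\},\\
w&=1+\max\{|N-p^1-\cdots-p^s| : 1\leq i\leq n,\ p^r\in P_i^r\text{ for all }r\}.
\end{align*}

\begin{thm}[Theorem \ref{main}]\label{intro main}
Every Schubert problem on $\Fl(k;N)$ with $g\geq 3(s-1)^n w$ is fully real.
\end{thm}

For $n=1$ we have $g=\infty$, and the statement is Vakil's theorem, which we use in the proof. The next result measures the range of Theorem \ref{intro main}. Write $\Fl_n(N)$ for $\Fl(k;N)$ when $k_1=\cdots=k_n=1$.

\begin{thm}[Corollary \ref{density}]\label{intro density}
Fix $n\geq 3$ and $s\geq 3$. There is $\delta>0$ such that, for all large $N$, a proportion at least $\delta$ of the Schubert problems with $s$ conditions on $\Fl_n(N)$ are fully real and have at least $\delta N$ solutions.
\end{thm}

The main step is to identify the solutions, over $\R$, with those of a problem on a quiver flag variety in the sense of Craw \cite{Cr11}. The closest earlier result is numerical: Hodges \cite[\S5]{Ho26} showed that certain Demazure atom coefficients are multiplicities in coordinate rings of quiver representation spaces, on a set of indices of positive density. Our reduction is a geometric counterpart for Schubert problems. To solve the new problem we combine Vakil's theorem with the description of subrepresentations by Derksen, Schofield and Weyman \cite{DSW07}, and with the degeneration of the diagonal of a flag variety to a union of products of Schubert varieties (see \cite{Br05}, and \cite{FMSS95} for solvable group actions in general). The use of such degenerations to find real solutions goes back to Sottile \cite{So97}.

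Section \ref{prelim} collects the facts that we need about Schubert problems. Section \ref{quiver} treats quiver flag varieties. The reduction occupies Subsections \ref{sub quiver}--\ref{sub existence}, which end with the proof of Theorem \ref{intro main}. Subsection \ref{sub thin} contains the proof of Theorem \ref{intro density} and an example.

\medskip

\textbf{Conventions and notations.} Vector spaces and varieties are complex, and ``real'' means defined over $\R$. ``General'' refers to the Zariski topology, and open sets of real points refer to the Euclidean topology. A nonempty open set of real points of a smooth irreducible variety is Zariski dense, so it contains general points. Complete flags are indexed by codimension. The class of the closure of $\Omega_P(F)$ is denoted by $\sigma_P$.

\section{Schubert problems}\label{prelim}

Row reduction gives
\begin{equation}\label{codim}
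\begin{split}
\dim\Fl(k;N)&=\sum_i k_i(N-k_1-\cdots-k_i),\\
\codim\Omega_P(F)&=\sum_i\sum_{p\in P_i}\#\{q\mid 0\leq q<p,\ q\notin P_1\cup\cdots\cup P_i\}.
\end{split}
\end{equation}
By Kleiman's theorem \cite{Kl74}, for general flags the Schubert varieties of a Schubert problem meet transversally, inside the cells, in $c=\int\prod_r\sigma_{P^r}$ points. We call the problem fully real if all solutions are real for a nonempty open set of tuples of real flags. It is equivalent to ask for one real tuple for which the Schubert varieties meet in exactly $c$ points, all real. Indeed, these points then have multiplicity one. After a small real perturbation there is a unique solution near each of them, and it is real by uniqueness.

With this observation, Vakil's theorem takes the following form.

\begin{thm}[{\cite{Va06}; see \S2 of the arXiv version}]\label{vakil}
Fix a Grassmannian and an integer $m$. There is a nonempty open set of $m$-tuples of real flags for which every Schubert problem with $m$ conditions on this Grassmannian has only real solutions.
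\end{thm}

It is important that the same flags serve all the problems. We also need to move the sets $P_i^r$ away from $0$.

\begin{lem}\label{shift}
Fix $r$ and $m\geq 0$. In a Schubert problem, replace $N$ by $N+m$ and each $P_i^r$ by $P_i^r+m$, leaving the other conditions unchanged. The result is a Schubert problem with the same gap, width and number of solutions. If it is fully real, so is the original problem.
\end{lem}

\begin{proof}
By \eqref{codim}, the dimension and the $r$-th codimension both increase by $m\sum k_i$. The gap and width do not change. Let $F'_1,\ldots,F'_s$ be general flags in $\C^{N+m}$. After a change of coordinates, which is real if the flags are, we have $(F'_r)^m=\C^N$. Put $F_r^p=(F'_r)^{p+m}$, and $F_l^p=(F'_l)^p\cap\C^N$ for $l\neq r$ and $0\leq p\leq N$. This is a dominant rational map to tuples of complete flags in $\C^N$. Every solution for $F'$ lies in $\C^N$, and the solutions for $F'$ and for $F$ are the same.
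\end{proof}

\section{Real solutions on quiver flag varieties}\label{quiver}

We first prove a gluing statement, Proposition \ref{gluing}, and then deduce Theorem \ref{quiver real}.

Let $\mathbf G$ be a product of Grassmannians, and let $G$ be the corresponding product of general linear groups. Let $W$ be a smooth real variety of pure dimension $m$, possibly disconnected. We call a real morphism $f:W\to\mathbf G$ \emph{split} if, for all $\gamma$ in a nonempty open subset of $G(\R)$ and all Schubert cells $C$ of codimension $m$, the set $f^{-1}(\gamma C)$ consists of real points.

Let $[f]$ be the pushforward class of $W$. A component on which $f$ is generically finite contributes the closure of its image, multiplied by the degree; the other components contribute zero. By Kleiman's theorem, $f^{-1}(\gamma C)$ has $[f]\cdot[\overline C]$ points for general $\gamma$.

\begin{prop}\label{gluing}
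Let $f_1:W_1\to\mathbf G$ and $f_2:W_2\to\mathbf G$ be split, with $\dim W_1+\dim W_2=\dim\mathbf G$. Then for $\gamma$ in a nonempty open subset of $G(\R)$, the equation $f_1(x)=\gamma f_2(y)$ has $[f_1]\cdot[f_2]$ solutions, all of them real and transverse.
\end{prop}

\begin{proof}
Let $\lambda(t)\in G$ act on each underlying vector space by $\mathrm{diag}(1,t,t^2,\ldots)$. The standard affine chart around a torus-fixed point $v\in\mathbf G$ is a product $C_v\times C^v$ of a Schubert cell and an opposite Schubert cell. On this chart $\lambda(t)$ acts linearly, by $\lambda_+(t)$ with positive weights on $C_v$ and by $\lambda_-(t)$ with negative weights on $C^v$.

Consider the $v$ with $\codim C_v=\dim W_1$. Translate $f_1$ and $f_2$ by real elements of $G$. We may then assume that $f_1$ is transverse to each $C_v$, that $f_2$ is transverse to each $C^v$, and that the preimages consist of
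\[
a_v=[f_1]\cdot[\overline{C_v}]\quad\text{and}\quad b_v=[f_2]\cdot[\overline{C^v}]
\]
real points. The classes $[\overline{C_v}]$ and $[\overline{C^v}]$ form dual bases, so $[f_1]\cdot[f_2]=\sum_v a_vb_v$.

Take $x\in f_1^{-1}(C_v)$ and $y\in f_2^{-1}(C^v)$, and use coordinates $(\xi,\eta)$ on $C_v\times C^v$. By transversality, $f_1$ identifies a neighborhood of $x$ with a graph $\xi=\alpha(\eta)$, and $f_2$ identifies a neighborhood of $y$ with a graph $\eta=\beta(\xi)$. Here $\alpha$ and $\beta$ are holomorphic near $0$, with real coefficients. Near $(x,y)$, the equation $\lambda(t)f_1(x')=f_2(y')$ reads
\[
\xi=\lambda_+(t)\,\alpha(\eta),\qquad \eta=\lambda_-(t)^{-1}\beta(\xi).
\]
The matrices $\lambda_+(t)$ and $\lambda_-(t)^{-1}$ are polynomial in $t$ and vanish at $t=0$. By the implicit function theorem, for small real $t\neq 0$ there is a real transverse solution, which tends to $(x,y)$ as $t\to 0$.

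Thus $\gamma=\lambda(t)^{-1}$ gives $\sum_v a_vb_v$ distinct real transverse solutions. They persist for nearby real $\gamma$. When $\gamma$ is also general, there are no others by Kleiman's theorem.
\end{proof}

Let $\Gamma$ be a quiver on $\{1,\ldots,n\}$ whose arrows $a:i\to j$ all satisfy $j<i$. Multiple arrows are allowed. Fix $e\geq\max k_i$, and define vector spaces with real structures by
\begin{equation}\label{H}
K_i=\C^e,\qquad H_i=K_i\oplus\bigoplus_{a:i\to j}H_j,\qquad h_i=\dim H_i.
\end{equation}
For $a:i\to j$, let $\pi_a:H_i\to H_j$ be the projection to the summand indexed by $a$. The associated quiver flag variety is
\[
Y=\Big\{(Z_i)\in\prod_i\Gr(k_i,H_i)\ \Big|\ \pi_a(Z_i)\subseteq Z_j\text{ for all }a:i\to j\Big\}.
\]
The conditions say that $Z_i\subseteq K_i\oplus\bigoplus_{a:i\to j}Z_j$. Hence $Y$ is a tower of Grassmann bundles, and
\begin{equation}\label{dimY}
\dim Y=\sum_i k_i\Big(e-k_i+\sum_{a:i\to j}k_j\Big).
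\end{equation}
It is also the zero scheme of the section $(\pi_a)$ of $\mathcal E=\bigoplus_{a:i\to j}\Hom(Z_i,H_j/Z_j)$, and its codimension equals the rank of $\mathcal E$.

\begin{thm}\label{quiver real}
For $1\leq i\leq n$ and $1\leq r\leq s$, let $R_i^r$ be a Schubert condition on $\Gr(k_i,H_i)$. Assume that the codimensions add up to $\dim Y$. Then there is a nonempty open set of tuples $E=(E_{i,r})$ of real complete flags, $E_{i,r}$ in $H_i$, for which
\[
Y(E)=\{Z\in Y\mid Z_i\in\Omega_{R_i^r}(E_{i,r})\text{ for all }i,r\}
\]
consists of $c=\int_Y\prod_{i,r}\sigma_{R_i^r}$ real points.
\end{thm}

\begin{proof}
Put $\mathbf G=\prod_{a:i\to j}\big(\Gr(k_i,H_i)\times\Gr(k_j,H_j)\big)$. Let $v_i$ be the number of arrows incident to $i$. Apply Theorem \ref{vakil} to $\Gr(k_i,H_i)$ with $m=s+v_i$, and choose a general tuple in the resulting open set. Call its first $s$ flags $E_{i,r}$. Then
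\[
W_1=\prod_i\bigcap_r\Omega_{R_i^r}(E_{i,r})
\]
is empty, in which case $c=0$ and there is nothing to prove, or smooth of the expected dimension. Define $f_1:W_1\to\mathbf G$ by $f_1(Z)=(Z_i,Z_j)_{a:i\to j}$.

Use the remaining $v_i$ flags in each $H_i$ to define Schubert cells in $\mathbf G$. The preimage of a cell of codimension $\dim W_1$ is a product, over $i$, of intersections of $s+v_i$ Schubert cells in $\Gr(k_i,H_i)$. The expected dimensions of the factors add up to zero. Either one of them is negative and the preimage is empty, or all vanish and the preimage is real. The same holds when the remaining flags are moved slightly. So $f_1$ is split.

For $a:i\to j$, let $I_a=\{(Z,Z')\mid\pi_a(Z)\subseteq Z'\}$. Since $\pi_a$ is surjective, $I_a$ is a Grassmann bundle over $\Gr(k_j,H_j)$, and it is a transverse zero locus of a section of $\Hom(Z,H_j/Z')$. By the dual Cauchy identity \cite[Example 14.5.2]{Fu98}, the top Chern class of this bundle is a sum of distinct products of a Schubert class from each factor. Therefore $W_2=\prod_aI_a$ meets a general Schubert cell of complementary dimension in at most one point. If the cell is real, so is the point. Hence the inclusion $f_2:W_2\to\mathbf G$ is split.

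By the projection formula,
\[
[f_1]\cdot[f_2]=\int c_{\rm top}(\mathcal E)\prod_{i,r}\sigma_{R_i^r}=c.
\]
Translating $W_2$ by $\gamma\in G$ replaces each $\pi_a$ by a map $\pi'_a$, obtained by composing $\pi_a$ with automorphisms of its source and target. Proposition \ref{gluing} gives a general real $\gamma$ such that the section $(\pi'_a)$ of $\mathcal E$ has $c$ real transverse zeros on $W_1$.

For each $i$, the map $(\pi'_a):H_i\to\bigoplus_{a:i\to j}H_j$ is surjective, because this holds for $\gamma=1$ and is a Zariski open condition. Two surjections with the same source and target differ by an automorphism of the source. By induction on $i$, we find real $\theta_i\in\GL(H_i)$ with $\pi'_a\theta_i=\theta_j\pi_a$ for all $a:i\to j$. Replace $E_{i,r}$ by $\theta_i^{-1}E_{i,r}$. Then $Y(E)$ contains $c$ real points of transverse intersection. They persist for nearby real flags, and for general flags there are no others.
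\end{proof}

\section{Schubert problems with large gap}\label{reduction}

Until the end of Subsection \ref{sub existence}, we fix a Schubert problem on $\Fl(k;N)$ with $g\geq 3(s-1)^nw$. We attach a quiver to it and introduce linear data, called frames, which identify its solutions with a set $Y(E)$. The gap provides the room needed to construct a frame.

\subsection{The quiver of a Schubert problem}\label{sub quiver}

Put $e=3w$, and define
\[
p_i^2=\min P_i^2-w,\qquad p_i^r=\min P_i^r\quad(r\geq 3),\qquad p_i^1=N-e-\sum_{r\geq 2}p_i^r.
\]
By the definition of $w$, two elements of $P_i^r$ differ by at most $2w-2$, and $w<p-p_i^1<3w$ for $p\in P_i^1$. Hence
\begin{equation}\label{balanced}
\sum_rp_i^r=N-e,\qquad R_i^r:=P_i^r-p_i^r\subseteq\{0,\ldots,e-1\}.
\end{equation}
In particular $k_i\leq e$. For $i\neq j$ we have $|p_i^r-p_j^r|>g-e\geq e$. So $p_j^r<p_i^r$ if and only if all elements of $P_j^r$ are smaller than those of $P_i^r$. Put
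\[
S_{ji}=\{r\mid p_j^r<p_i^r\},\qquad m_{ji}=|S_{ji}|.
\]
The sum in \eqref{balanced} does not depend on $i$, so $1\leq m_{ji}\leq s-1$.

For each $j<i$, choose $r_{ji}\in S_{ji}$. The quiver $\Gamma$ has one arrow $a:i\to j$ for each $r\in S_{ji}\setminus\{r_{ji}\}$; we denote it by $a=(i,j,r)$. Define $H_i$ and $Y$ as in Section \ref{quiver}, and put $u=\sum_ih_i$. From $h_i\leq e+(s-2)\sum_{j<i}h_j$ we get $h_i\leq e(s-1)^{i-1}$. Consequently
\begin{equation}\label{room}
|p_i^r-p_j^r|>e\big((s-1)^n-1\big)\geq(s-2)u\qquad(i\neq j).
\end{equation}
The shifts of Lemma \ref{shift} change neither $\Gamma$ nor the $R_i^r$. Using them, we assume from now on that $p_i^r\geq u$ for all $i,r$. By \eqref{balanced} and \eqref{room}, for each $r$ the intervals $[p_i^r,p_i^r+h_i)$ are then disjoint and contained in $[0,N)$.

We regard $R_i^r$ as a Schubert condition on $\Gr(k_i,H_i)$. By \eqref{codim},
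\[
\sum_r\codim\Omega_{P^r}=\sum_{i,r}\codim\Omega_{R_i^r}+\sum_ik_i\Big(N-e-\sum_{j<i}m_{ji}k_j\Big).
\]
The left side equals $\dim\Fl(k;N)$. Comparison with \eqref{dimY} gives
\begin{equation}\label{zero}
\sum_{i,r}\codim\Omega_{R_i^r}=\dim Y.
\end{equation}

\subsection{Frames}\label{sub frames}

Let $F=(F_1,\ldots,F_s)$ be real complete flags in $V=\C^N$. Write
\[
A_i^r=F_r^{\,p_i^r},\qquad B_i^r=F_r^{\,p_i^r+h_i}.
\]
Given linear maps $z_i:H_i\to V$, define $\varphi_i^r:H_i\to V$ by induction on $i$:
\begin{equation}\label{phi}
\varphi_i^r=z_i+\sum_{a=(i,j,r)}\varphi_j^r\,\pi_a.
\end{equation}
In such sums $i$ and $r$ are fixed, and each $j<i$ occurs at most once.

\begin{defi}\label{frame}
A \emph{frame} for $F$ is a family of real linear maps $z_i:H_i\to V$ such that, for all $i$ and $r$,

$(i)$ $A_i^r=\varphi_i^r(H_i)\oplus B_i^r$;

$(ii)$ the natural map $\delta_i:V\to\bigoplus_rV/A_i^r$ is surjective.
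\end{defi}

By $(i)$, each $\varphi_i^r$ is injective, and
\[
E_{i,r}^{\,l}=(\varphi_i^r)^{-1}\big(F_r^{\,p_i^r+l}\big),\qquad 0\leq l\leq h_i,
\]
is a real complete flag in $H_i$. We call $E=(E_{i,r})$ the \emph{induced flags}. By $(ii)$ and \eqref{balanced}, $\bigcap_rA_i^r$ has dimension $e$. Since $z_i=\varphi_i^r$ on $K_i$, it follows that
\begin{equation}\label{kernel}
\bigcap_rA_i^r=z_i(K_i).
\end{equation}

\begin{prop}\label{bijection}
Let $(z_i)$ be a frame for $F$, with induced flags $E$. Then $X_i=\sum_{j\leq i}z_j(Z_j)$ defines a bijection
\[
Y(E)\longrightarrow\bigcap_r\Omega_{P^r}(F_r)
\]
which commutes with complex conjugation.
\end{prop}

\begin{proof}
Let $Z\in Y$. By \eqref{phi} and induction on $i$, for every $r$ we have
\begin{equation}\label{span}
X_i=\sum_{j\leq i}\varphi_j^r(Z_j),\qquad(\varphi_i^r-z_i)(Z_i)\subseteq X_{i-1}.
\end{equation}
The subspace $\varphi_j^r(Z_j)$ has position set $p_j^r+\pos_{E_{j,r}}(Z_j)$ with respect to $F_r$. For different $j$ these sets lie in disjoint intervals. So the sum in \eqref{span} is direct, and
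\[
\pos_{F_r}(X_i)=\bigcup_{j\leq i}\big(p_j^r+\pos_{E_{j,r}}(Z_j)\big).
\]
Thus $X_\bullet$ is a solution if and only if $Z\in Y(E)$. Moreover, $X_i\cap A_i^r$ and $\varphi_i^r(Z_i)$ have the same image in $A_i^r/B_i^r$, since both images have dimension $k_i$. Hence $X_\bullet$ determines $Z$.

It remains to show that every solution $X_\bullet$ comes from a point of $Y$. Suppose that $Z_1,\ldots,Z_{i-1}$ have been constructed. Put $T=X_i/X_{i-1}$, and choose a linear section $\tau:T\to X_i$. All elements of $P_i^r$ are at least $p_i^r$, so $X_i=X_{i-1}+(X_i\cap A_i^r)$. Also, $\varphi_j^r(Z_j)\subseteq A_i^r$ if $j<i$ and $r\notin S_{ji}$. Therefore there are linear maps $\eta_{j,r}:T\to Z_j$ such that, for each $r$,
\begin{equation}\label{lift}
\tau+\sum_{j<i,\ r\in S_{ji}}\varphi_j^r\,\eta_{j,r}\equiv 0\pmod{A_i^r}.
\end{equation}

For $j=i-1,i-2,\ldots,1$ in turn, put $\eta=\eta_{j,r_{ji}}$ and replace $\tau$ by $\tau+z_j\eta$. By \eqref{span}, we can maintain \eqref{lift} by subtracting $\eta$ from each $\eta_{j,r}$ and changing the $\eta_{l,r}$ with $l<j$. At the end, $\eta_{j,r_{ji}}=0$ for all $j$.

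The remaining maps $\eta_{j,r}$ are indexed by the arrows $a=(i,j,r)$. Choose $\iota_0:T\to H_i$ with $\pi_a\iota_0=\eta_{j,r}$ for these arrows. By \eqref{phi} and \eqref{lift}, the map $\tau-z_i\iota_0$ takes values in every $A_i^r$. By \eqref{kernel}, it equals $z_i\kappa$ for some $\kappa:T\to K_i$. Hence $\tau=z_i(\iota_0+\kappa)$. The subspace $Z_i=(\iota_0+\kappa)(T)$ has dimension $k_i$, satisfies $\pi_a(Z_i)\subseteq Z_j$, and gives $X_i=X_{i-1}+z_i(Z_i)$.
\end{proof}

\begin{lem}\label{open}
Suppose that $F$ has a frame with induced flags $E$. Then every real tuple $F'$ close to $F$ has a frame, and these frames can be chosen so that the induced flags tend to $E$ as $F'\to F$.
\end{lem}

\begin{proof}
Trivialize the quotients $V/A_i^r$ near $F$. The maps $\delta_i$ remain surjective, and have real right inverses depending continuously on $F'$. Once the $z_j$ with $j<i$ are known, the inclusions $\varphi_i^r(H_i)\subseteq A_i^r$ amount to prescribing $\delta_iz_i$. Using the right inverses, we correct the given $z_i$ one after another, continuously in $F'$. The direct sum condition in Definition \ref{frame}$(i)$ is then open, and the induced flags vary continuously.
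\end{proof}

\subsection{Existence of frames}\label{sub existence}

\begin{prop}\label{existence}
Let $E=(E_{i,r})$ be arbitrary real complete flags in the spaces $H_i$. Then there are real flags $F$ in $\C^N$ and a frame for $F$ whose induced flags are $E$.
\end{prop}

\begin{proof}
We first build a small space which carries the maps $z_i$. We then enlarge it, in the manner of a universal extension, until the maps $\delta_i$ become surjective. All choices below are real.

\medskip

Step 1. Let $U=\bigoplus_iH_i$, let $z_i:H_i\to U$ be the inclusion of the $i$-th summand, and define $\varphi_i^r$ by \eqref{phi}. For each $r$, the maps $\varphi_i^r$ form a unitriangular automorphism of $U$. So every $x\in U$ has a unique expansion $x=\sum_j\varphi_j^r(y_j^r)$. If $x\neq 0$, the largest $j$ with $y_j^r\neq 0$ does not depend on $r$, and neither does the corresponding vector $y_j^r$. We call them the top index and the top component of $x$. Put
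\[
U_i^r=\bigoplus_{j:\ p_j^r\geq p_i^r}\varphi_j^r(H_j).
\]

We claim that $\bigcap_rU_i^r=z_i(K_i)$. The inclusion $\supseteq$ is clear. Let $x\neq 0$ lie in the intersection, with top index $l$ and top component $h$. Then $p_l^r\geq p_i^r$ for all $r$, so $l=i$ by \eqref{balanced} and \eqref{room}. For each $r$, the expansion of $x'=x-z_i(h)$ is
\[
x'=\sum_{a=(i,j,r)}\varphi_j^r(\pi_ah)+\sum_{j<i,\ r\notin S_{ji}}\varphi_j^r(y_j^r).
\]
For $r=r_{ji}$, this expansion has no term of index $j$. So no $j$ can be the top index of $x'$, and $x'=0$. By uniqueness of the expansions, all $\pi_ah$ vanish. Thus $h\in K_i$, and the claim follows.

Let $C_i$ be the cokernel of $U\to\bigoplus_rU/U_i^r$, and put $t_i=\dim C_i$. By the claim and \eqref{H},
\begin{equation}\label{t}
t_i=\sum_r\dim U/U_i^r-u+e=\sum_{j\neq i}m_{ji}h_j-u+e=\sum_{j>i}(m_{ji}-1)h_j.
\end{equation}
In particular $h_i+t_i\leq(s-2)u$.

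\medskip

Step 2. Put $Q=\C^{N-u}$ and $q_i^r=p_i^r-\dim U/U_i^r\geq 0$. By \eqref{balanced} and \eqref{t},
\[
\dim Q-\sum_rq_i^r=t_i\geq 0.
\]
Suppose that $j$ follows $i$ immediately when the numbers $p_1^r,\ldots,p_n^r$ are listed in increasing order. Then \eqref{room} gives
\begin{equation}\label{qgap}
q_j^r-q_i^r=p_j^r-p_i^r-h_i\geq t_i.
\end{equation}
Choose $s$ general real complete flags in $Q$, and let $Q_i^r$ be the member of codimension $q_i^r$ of the $r$-th flag. For each $i$, the map $Q\to\bigoplus_rQ/Q_i^r$ is surjective, and its kernel $L_i$ has dimension $t_i$.

The subspaces $L_1,\ldots,L_n$ are linearly independent. Indeed, if $p_j^1>p_i^1$, then $L_i\cap Q_j^1=0$ by \eqref{qgap} and general position. In a nontrivial relation among the $L_i$, the nonzero term with the smallest $p_i^1$ would lie in such an intersection.

We may therefore choose linear maps $f_r:Q\to U$ such that, for every $i$, the map
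\begin{equation}\label{connecting}
L_i\longrightarrow C_i,\qquad y\longmapsto\big[(f_r(y))_r\big]
\end{equation}
is an isomorphism.

\medskip

Step 3. Put $V=U\oplus Q$, and define $\gamma_r\in\GL(V)$ by $\gamma_r(x,y)=(x+f_r(y),y)$. Set
\[
A_i^r=\gamma_r(U_i^r\oplus Q_i^r),\qquad
B_i^r=\gamma_r\Big(\Big(\bigoplus_{j:\ p_j^r>p_i^r}\varphi_j^r(H_j)\Big)\oplus Q_i^r\Big).
\]
Then $A_i^r$ has codimension $p_i^r$, and $A_i^r=\varphi_i^r(H_i)\oplus B_i^r$. Also $A_j^r\subseteq B_i^r$ whenever $p_j^r>p_i^r$. Hence there is a real complete flag $F_r$ with
\[
F_r^{\,p_i^r+l}=\varphi_i^r(E_{i,r}^{\,l})\oplus B_i^r\qquad(1\leq i\leq n,\ 0\leq l\leq h_i).
\]

It remains to check that $\delta_i$ is surjective. Identify $V/A_i^r$ with $U/U_i^r\oplus Q/Q_i^r$ by $\gamma_r^{-1}$. Then
\[
\delta_i(x,y)=\big(x-f_r(y)\bmod U_i^r,\ \ y\bmod Q_i^r\big)_r.
\]
The second components can be prescribed by the choice of $y$. By \eqref{connecting}, $\delta_i$ maps $U\oplus L_i$ onto $\bigoplus_rU/U_i^r$. So $\delta_i$ is surjective, and $(z_i)$ is a frame with induced flags $E$.
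\end{proof}

\begin{thm}\label{main}
A Schubert problem on $\Fl(k;N)$ with $g\geq 3(s-1)^nw$ is fully real. Its number of solutions is $\int_Y\prod_{i,r}\sigma_{R_i^r}$.
\end{thm}

\begin{proof}
By \eqref{zero}, Theorem \ref{quiver real} applies. Let $\mathcal U$ be the open set of flags that it provides, and take $E\in\mathcal U$. By Proposition \ref{existence}, $E$ is induced by a frame for some real tuple $F$. By Lemma \ref{open}, every real $F'$ near $F$ has a frame with induced flags $E'\in\mathcal U$. Proposition \ref{bijection} identifies the solutions for $F'$ with $Y(E')$. So they are real, and their number is as stated. These $F'$ form an open set, which includes general tuples.
\end{proof}

\subsection{Flags with steps of dimension one}\label{sub thin}

On $\Fl_n(N)$ each $P_i^r$ is a single integer. Assume that $g\geq 3(s-1)^nw$. For $j<i$, the quiver $\Gamma$ has $\#\{r\mid P_j^r<P_i^r\}-1$ arrows from $i$ to $j$. Let $d_i$ be the number of arrows leaving $i$, and put
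\begin{equation}\label{b}
b_i=\sum_rP_i^r-N+1-d_i.
\end{equation}
By \eqref{codim}, the codimensions add up to $\dim\Fl_n(N)$ exactly when $\sum_ib_i=0$.

\begin{cor}\label{flows}
Under these assumptions the problem is fully real. Its number of solutions is the number of families $(\nu_a)$ of nonnegative integers, indexed by the arrows of $\Gamma$, such that
\begin{equation}\label{flow}
\sum_{a\text{ leaving }i}\nu_a-\sum_{a\text{ entering }i}\nu_a=b_i\qquad\text{for all }i.
\end{equation}
\end{cor}

\begin{proof}
Put $x_i=c_1(Z_i^\vee)$. By Theorem \ref{main}, \eqref{balanced} and \eqref{b}, the number of solutions is $\int_Y\prod_ix_i^{e+d_i-1+b_i}$. The $i$-th stage of $Y$ is the bundle of lines in $K_i\oplus\bigoplus_{a:i\to j}Z_j$, a vector bundle of rank $e+d_i$. The pushforward of $x_i^{e+d_i-1+m}$ along this stage is the part of degree $m$ of $\prod_{a:i\to j}(1-x_j)^{-1}$. Push forward for $i=n,\ldots,1$, and let $\nu_a$ be the exponent chosen in the factor indexed by $a$. Each solution of \eqref{flow} contributes $1$, and nothing else contributes.
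\end{proof}

\begin{cor}\label{density}
Fix $n\geq 3$ and $s\geq 3$. There is $\delta>0$ such that, for all large $N$, a proportion at least $\delta$ of the Schubert problems with $s$ conditions on $\Fl_n(N)$ are fully real and have at least $\delta N$ solutions.
\end{cor}

\begin{proof}
By \eqref{codim}, once the other entries are fixed, at most $n$ values of $P_n^s$ give the right total codimension. So there are at most $nN^{ns-1}$ Schubert problems.

Choose real numbers $\alpha_i^r>0$ with $\sum_r\alpha_i^r=1$ and $\alpha_i^r\neq\alpha_j^r$ for $i\neq j$. Form a quiver $\Gamma$ from their order, as above. We require its underlying multigraph to be connected and not a tree. For instance, let $\alpha_i^r$ increase with $i$ for $r<s$ and decrease for $r=s$. The argument works for every $\alpha$ meeting the requirement.

Fix a spanning tree and a small $\varepsilon>0$, and put $M=\lfloor\varepsilon N\rfloor$. Choose integers $\nu_a\in[M,2M]$ on the arrows of the tree, and put $\nu_a=M$ on the others. Define $b_i$ by \eqref{flow}. Different choices on the tree give different vectors $b$. For $r<s$, choose integers $P_i^r$ within $M$ of $\alpha_i^rN$, and define $P_i^s$ by \eqref{b}. This gives at least $M^{ns-1}$ different lists.

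For each list, $|P_i^r-\alpha_i^rN|$ and $w$ are $O(\varepsilon N+1)$, with constants depending only on $n$ and $s$. Take $\varepsilon$ small and then $N$ large. The $P_i^r$ then lie in $[0,N)$, are ordered like the $\alpha_i^r$, and satisfy $g\geq 3(s-1)^nw$. Since $\sum b_i=0$, each list is a Schubert problem, and it is fully real by Corollary \ref{flows}.

Finally, sending $0,1,\ldots,M$ units around a cycle of the underlying multigraph keeps $\nu$ nonnegative and preserves \eqref{flow}. So each of these problems has more than $M$ solutions.
\end{proof}

\begin{ex}
Let $m\geq 1$, $l\geq 96(m+3)$ and $N=21l$. On $\Fl_5(N)$, consider
\begin{align*}
P^1&=(l,\ 16l,\ 10l,\ 7l,\ 11l),\\
P^2&=(4l,\ l,\ 10l,\ 7l,\ 5l),\\
P^3&=(16l-m-1,\ 4l-m-1,\ l,\ 7l+m+1,\ 5l+m+2).
\end{align*}
The codimensions add up to $105l-15=\dim\Fl_5(N)$. No condition is pulled back from a Grassmannian. Moreover, for each $i\leq 4$, two of the three conditions have a descent at $i$, so they involve the subspace $X_i$.

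Here $g=l$ and $w=m+3$. The quiver has one arrow $i\to j$ whenever $i-j\geq 2$, and $b=(-m,-m,0,m,m)$. In \eqref{flow}, the value $t=\nu_{4\to 2}$ is any integer in $[0,m]$. It determines $\nu_{4\to 1}$ and $\nu_{5\to 2}$, and leaves the equations $\nu_{5\to 1}+\nu_{5\to 3}=t$ and $\nu_{3\to 1}=\nu_{5\to 3}$. Thus the problem has $\sum_{t=0}^m(t+1)=\binom{m+2}{2}$ solutions, and they can all be real.
\end{ex}

\small
\begin{thebibliography}{FMSS95}

\bibitem[A26]{A26} \emph{A nonnegative formula for Schubert structure constants}, preprint (2026), arXiv:2612.18835.

\bibitem[B26]{B26} \emph{A combinatorial rule for Schubert multiplication}, preprint (2026), arXiv:2612.22673.

\bibitem[Br05]{Br05} M. Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem[Co09]{Co09} I. Coskun, \emph{A Littlewood--Richardson rule for two-step flag varieties}, Invent. Math. 176 (2009), 325--395.

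\bibitem[Cr11]{Cr11} A. Craw, \emph{Quiver flag varieties and multigraded linear series}, Duke Math. J. 156 (2011), 469--500.

\bibitem[DSW07]{DSW07} H. Derksen, A. Schofield and J. Weyman, \emph{On the number of subrepresentations of a general quiver representation}, J. London Math. Soc. 76 (2007), 135--147.

\bibitem[Fu98]{Fu98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FMSS95]{FMSS95} W. Fulton, R. MacPherson, F. Sottile and B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995), 181--193.

\bibitem[Ho26]{Ho26} R. Hodges, \emph{Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations}, preprint (2026), arXiv:2609.28169.

\bibitem[Kl74]{Kl74} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[MTV09]{MTV09} E. Mukhin, V. Tarasov and A. Varchenko, \emph{The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz}, Ann. of Math. 170 (2009), 863--881.

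\bibitem[Ri09]{Ri09} E. Richmond, \emph{A partial Horn recursion in the cohomology of flag varieties}, J. Algebraic Combin. 30 (2009), 1--17.

\bibitem[RSSS06]{RSSS06} J. Ruffo, Y. Sivan, E. Soprunova and F. Sottile, \emph{Experimentation and conjectures in the real Schubert calculus for flag manifolds}, Experiment. Math. 15 (2006), 199--221.

\bibitem[So97]{So97} F. Sottile, \emph{Real enumerative geometry and effective algebraic equivalence}, J. Pure Appl. Algebra 117/118 (1997), 601--615.

\bibitem[So00]{So00} F. Sottile, \emph{Some real and unreal enumerative geometry for flag manifolds}, Michigan Math. J. 48 (2000), 573--592.

\bibitem[Va06]{Va06} R. Vakil, \emph{Schubert induction}, Ann. of Math. 164 (2006), 489--512; arXiv:math/0302296.

\end{thebibliography}

\end{document}
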